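\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^3_+}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A Direct Proof of Semigroup Generation\\ in Supersonic Flow-Plate Interactions}
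\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A clamped plate without rotational inertia, coupled to a supersonic potential
flow in a half-space, defines a well-posed evolution on the finite energy space.
This was proved by Chueshov, Lasiecka and Webster for the linear plate and for
the Kirchhoff, von Karman and Berger nonlinearities. We give a short proof of
their theorems.

The argument has two features: (1) we add to the energy a weak norm of the wave
that travels toward the plate, and in the resulting equivalent inner product the
full generator is dissipative up to a shift; (2) the same inequality gives the
range condition, through the Fredholm alternative, and the global bound for the
nonlinear problem. The proof needs no prior trace estimate for the wave equation,
no approximation of the domain, and no perturbation theory in extended spaces.
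It applies to every flow velocity, including the sonic one.
\smallskip\par
\noindent{\bf Key terms:} flow-structure interaction, nonlinear plate, supersonic
flow, equivalent inner product, Lumer-Phillips theorem, well-posedness.
\smallskip\par
\noindent{\bf MSC 2020:} 35L20, 74F10, 35Q74, 76J20, 47D06
\end{abstract}

\section{Introduction}

\subsection{Physical Motivation}
A flexible panel on the surface of an aircraft exchanges energy with the air that
passes over it, and this exchange can sustain the oscillations known as flutter.
The classical description couples a plate equation to a convected wave equation
for the flow potential \cite{bolotin,dowell}. Any study of the stability or
control of this system starts from its well-posedness at the level of finite energy.

For supersonic flows and plates without rotational inertia, well-posedness was
established by Chueshov, Lasiecka and Webster \cite{CLW}. The obstacle is that the
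pressure on the plate is the boundary value of a function which the energy controls
only in $L_2$. The purpose of this paper is to show that one extra term in the
energy removes this obstacle, after which standard semigroup theory applies
directly to the coupled system.

\subsection{Notation}
We write $\Rp=\{(x,y,z):z>0\}$ and identify its boundary with $\R^2$, so that the
outer normal derivative is $\pd_\nu=-\pd_z$. The trace on $z=0$ is $\ga[\cdot]$.
The symbol $\|\cdot\|$ is an $L_2$ norm, $(\cdot,\cdot)$ is the inner product of
$L_2(\Rp)$, and $\lb\cdot,\cdot\rb$ is the inner product or duality pairing on
$\R^2$ or on a subdomain. A hat denotes the unitary Fourier transform in $(x,y)$,
with dual variable $\xi$. We put
\[
k=(1+|\xi|^2)^{1/2},\qquad \|h\|_s=\|k^s\hat h\|\quad\text{for } h\in H^s(\R^2).
\]
The plate occupies a bounded smooth domain $\Om\subset\R^2$. Functions on $\Om$ are
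extended by zero, so that $H^2_0(\Om)\subset H^2(\R^2)$. Distributions on $\R^2$ are
restricted to $\Om$ when they occur in the plate equation.

\subsection{PDE Description of the Model}
Let $U\in\R$ be the unperturbed flow velocity, with the speed of sound equal to $1$,
and let $D=\pd_t+U\pd_x$. The flow potential $\phi$ and the plate displacement $u$
satisfy
\begin{equation}\label{model}
\begin{cases}
D^2\phi=\Delta\phi & \text{in } \Rp\times(0,T),\\
\pd_\nu\phi=-(Du)\cdot\mathbf 1_\Om & \text{on } \R^2\times(0,T),\\
u_{tt}+\Delta^2u+f(u)=D\ga[\phi] & \text{in } \Om\times(0,T),\\
u=|\nabla u|=0 & \text{on } \pd\Om\times(0,T),\\
(\phi,\phi_t;u,u_t)|_{t=0}=(\phi_0,\phi_1;u_0,u_1).
\end{cases}
\end{equation}

\begin{assumption}\label{as}
The force $f$ is one of the following.
\begin{enumerate}
\item {\sl Kirchhoff model:} $f$ acts by composition with a locally Lipschitz
function on $\R$ such that $\liminf_{|s|\to\infty}f(s)/s>-\la_1$. Here $\la_1$ is the
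first eigenvalue of the clamped biharmonic operator.
\item {\sl Von Karman model:} $f(u)=-[u,V(u)+F_0]$, where $F_0\in H^4(\Om)$,
\[
[u,\eta]=u_{xx}\eta_{yy}+u_{yy}\eta_{xx}-2u_{xy}\eta_{xy},
\]
and the Airy stress function $V(u)\in H^2_0(\Om)$ solves $\Delta^2V(u)=-[u,u]$.
\item {\sl Berger model:} $f(u)=(\Gamma-\kappa\|\nabla u\|^2)\Delta u$, with $\kappa>0$
and $\Gamma\in\R$.\footnote{The arXiv version of \cite{CLW} prints this force with the
opposite sign. That is a misprint: the potential would then have leading term
$-\frac\kappa4\|\nabla u\|^4$, contradicting the lower bound on the potential that is
asserted and used there. We use the sign of Berger's model \cite{berger}.}
\end{enumerate}
\end{assumption}

\subsection{Energies and State Space}
Following \cite{CLW}, we use $\psi=D\phi$ and $v=u_t$ as velocity variables. The state
$\y=(\phi,\psi;u,v)$ lies in
\[
Y=H^1(\Rp)\times L_2(\Rp)\times H^2_0(\Om)\times L_2(\Om),
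\]
\[
\|\y\|_Y^2=\|\phi\|^2+\|\nabla\phi\|^2+\|\psi\|^2+\|\Delta u\|^2+\|v\|^2 .
\]
The change of variables
\begin{equation}\label{change}
(\phi,\phi_1;u,u_1)\mapsto(\phi,\phi_1+U\phi_x;u,u_1)
\end{equation}
is an automorphism of $Y$, so either set of variables may be used.

For $f=0$ one finds formally that
$\frac12\frac{d}{dt}\|\y\|_Y^2=(\psi,\phi)-U\lb\ga[\psi],u_x\rb$, and the last term is
not controlled by $\|\y\|_Y$. We therefore work with the Hilbert norm
\begin{equation}\label{norm}
\boxed{\ \|\y\|_*^2=\|\y\|_Y^2+\int_0^\infty\|w(\cdot,z)\|_{-1/2}^2\,dz,
\qquad w=\psi+\phi_z,\ }
\end{equation}
and its inner product $(\cdot,\cdot)_*$. Since
$\|w\|^2\le2\|\psi\|^2+2\|\phi_z\|^2$, we have
\begin{equation}\label{equiv}
\|\y\|_Y^2\le\|\y\|_*^2\le3\|\y\|_Y^2 .
\end{equation}

\subsection{Definitions of Solutions}
Strong and generalized solutions are understood as in \cite{CLW}. Both are required to
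take the initial data and to satisfy
\begin{equation}\label{finite}
(\phi,\phi_t;u,u_t)\in C([0,T];Y).
\end{equation}

\noindent{\bf Strong Solutions.} Such a pair $(\phi;u)$ is a strong solution if
\begin{itemize}
\item $(\phi_t,\phi_{tt};u_t,u_{tt})\in L^1_{loc}((0,T);Y)$;
\item for $t\in(0,T)$ we have $u\in H^{7/2}(\Om)$,
$\Delta^2u-U\ga[\phi_x]\in L_2(\Om)$, $\Delta\phi-U^2\phi_{xx}\in L_2(\Rp)$ and
$\pd_\nu\phi\in H^1(\R^2)$;
\item the equations and boundary conditions in \eqref{model} hold for almost every $t$.
\end{itemize}
The traces are explained in Section~\ref{sec:op}. When $\Delta^2u-U\ga[\phi_x]$ is
treated as one term, the plate equation is an identity in $L_2(\Om)$, and hence also in
$H^{-1/2}(\Om)$.

\medskip
\noindent{\bf Generalized Solutions.} Such a pair is a generalized solution if it is a
limit of strong solutions in the norm corresponding to \eqref{finite}.

\medskip
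\noindent{\bf Weak Solutions.} A pair with $(\phi,\phi_t;u,u_t)\in L_\infty(0,T;Y)$,
$\phi(0)=\phi_0$ and $u(0)=u_0$ is a weak solution if
\begin{gather}
\int_0^T\!\big[(D\phi,D\chi)-(\nabla\phi,\nabla\chi)-\lb Du,\ga[\chi]\rb\big]dt
=-(\phi_1+U\pd_x\phi_0,\chi(0)),\label{weak1}\\
\int_0^T\!\big[\lb u_t,\eta_t\rb-\lb\Delta u,\Delta\eta\rb-\lb f(u),\eta\rb
-\lb\ga[\phi],D\eta\rb\big]dt=-\lb u_1-\ga[\phi_0],\eta(0)\rb\label{weak2}
\end{gather}
whenever $(\chi,\chi_t;\eta,\eta_t)\in L_\infty(0,T;Y)$, $\chi(T)=0$ and $\eta(T)=0$.

\subsection{Description of Past Results}
With rotational inertia the plate velocity belongs to $H^1(\Om)$. That problem was solved
for subsonic and supersonic flows by Boutet de Monvel and Chueshov \cite{BC}; see also
\cite[Chapter 6]{CL}. Without rotational inertia, the subsonic problem is treated in
\cite{CL,CL12,webster}. The semigroup proof of Webster \cite{webster} uses an adapted
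inner product built on the flow energy
$\|\phi_t\|^2+\|\nabla\phi\|^2-U^2\|\phi_x\|^2$, which is indefinite for $U>1$.

The supersonic theorem is due to \cite{CLW}, which is the closest work to ours. The
generator is there split into a skew-adjoint operator and a perturbation with values
outside $Y$. The first part is handled by approximating its domain and by a Galerkin
argument. The second requires the bound $\ga[\psi]\in L_2(0,T;H^{-1/2})$, which is derived
from a theorem of Miyatake \cite{miyatake} and a Fourier-Laplace analysis. Abstract boundary
control theory, a fixed point argument and Ball's theorem then combine the two parts.
The result is surveyed in \cite{CLW14,CDLW}, and we know of no other proof.

Several ideas used below have earlier sources. The variable $\psi$, the energy identity
\eqref{id1}, and the treatment of $f$ as a locally Lipschitz perturbation are taken from
\cite{CLW}. Changing the inner product to gain dissipativity is the method of
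\cite{webster}, and was applied to a viscous flow by Avalos, Geredeli and Webster
\cite{AGW}. Giving extra weight to an outgoing characteristic variable is a classical
device for hyperbolic boundary problems \cite{kreiss}. The cross term in \eqref{norm} is
a tangentially smoothed form of the normal derivative multiplier used for hidden
regularity in \cite{LLT}. Our contribution is the observation that the norm \eqref{norm}
makes the whole coupled generator dissipative up to a shift, and the short proof that follows.

\subsection{Statement of Main Results}
The regular data are those in
\begin{equation}\label{Y1}
Y_1=\left\{(\phi,\phi_1;u,u_1)\in Y\ \left|\
\begin{array}{l}
\phi_1\in H^1(\Rp),\quad u_1\in H^2_0(\Om),\\
\Delta\phi-U^2\phi_{xx}\in L_2(\Rp),\\
\pd_\nu\phi=-(u_1+Uu_x)\cdot\mathbf 1_\Om\in H^1(\R^2),\\
-\Delta^2u+U\ga[\phi_x]\in L_2(\Om)
\end{array}\right.\right\}.
\end{equation}

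\begin{theorem}[{\bf Linear}]\label{th:lin}
Let $U\in\R$, $T>0$ and $f=0$. Every $(\phi_0,\phi_1;u_0,u_1)\in Y$ gives rise to exactly
one generalized solution of \eqref{model}. These solutions form a $C_0$-semigroup $T_t$ on
$Y$. Data in $Y_1$ give strong solutions.
\end{theorem}

\begin{theorem}[{\bf Nonlinear}]\label{th:nonlin}
Let $U\in\R$, $T>0$, and let $f$ satisfy Assumption~\ref{as}. Every
$(\phi_0,\phi_1;u_0,u_1)\in Y$ gives rise to exactly one generalized solution of
\eqref{model}, and it is a weak solution. These solutions form a continuous nonlinear
semigroup $S_t$ on $Y$. Data in $Y_1$ give strong solutions.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{CLW}, without the standing restriction
$0\le U\ne1$ made there.

\subsection{Proof Strategy}
\begin{enumerate}
\item The function $w=\psi+\phi_z$ satisfies $(D-\pd_z)w=\phi_{xx}+\phi_{yy}$. It is thus
transported toward the boundary, and its contribution to \eqref{norm} produces the negative
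flux $-\frac12\|\ga[w]\|_{-1/2}^2$. In this weak norm the source term is controlled by the
energy. The boundary condition gives $\ga[\psi]=\ga[w]-Du$, so the flux absorbs the
uncontrolled part of $U\lb\ga[\psi],u_x\rb$.
\item In the resolvent equation we eliminate the flow. What remains is a compact
perturbation of the biharmonic problem, and it is injective by step 1.
\item The extra term in \eqref{norm} involves only the flow, so the plate nonlinearity is
still the derivative of a potential. Gronwall's inequality gives global solutions.
\end{enumerate}
No lemma of \cite{CLW} is used. Besides textbook facts, we quote only the estimate
\eqref{airy} for the Airy function, which concerns the von Karman plate alone.

\section{Abstract Setup}

\subsection{Operators and Spaces}\label{sec:op}
Let $W=H^1(\R_+;H^{-1}(\R^2))$, where $\R_+$ is the $z$-axis. Evaluation at $z=0$ defines
$\ga:W\to H^{-1}(\R^2)$. Let $\phi\in H^1(\Rp)$. Then $\phi$ and $\phi_x$ belong to $W$, and
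$\ga[\phi_x]=\pd_x\ga[\phi]\in H^{-1/2}(\R^2)$ by the usual trace theorem. If also
$\Delta\phi-U^2\phi_{xx}\in L_2(\Rp)$, then $\phi_{zz}\in L_2(\R_+;H^{-1}(\R^2))$, and so
$\phi_z\in W$. This defines all the traces in \eqref{Y1}.

Define
\begin{equation}\label{A}
\bA\y=\big(\psi-U\phi_x,\ \Delta\phi-U\psi_x;\ v,\ -\Delta^2u+\ga[\psi]\big),
\end{equation}
\begin{equation}\label{dom}
\cD(\bA)=\big\{\y\in Y:\ \bA\y\in Y,\ \ \ga[\phi_z]=v+Uu_x\big\}.
\end{equation}
To see that this makes sense, put $a=\psi-U\phi_x$. The first component of the condition
$\bA\y\in Y$ says that $a\in H^1(\Rp)$. The second then says that
$\Delta\phi-U^2\phi_{xx}\in L_2(\Rp)$. Hence, on $\cD(\bA)$,
\begin{equation}\label{traces}
\psi,\phi_z\in W,\qquad \ga[\psi]=\ga[a]+U\pd_x\ga[\phi]\in H^{-1/2}(\R^2),
\qquad \ga[\phi_z]\in H^1(\R^2).
\end{equation}
Since $\ga[a]\in L_2(\R^2)$, the fourth component says that
$-\Delta^2u+U\ga[\phi_x]\in L_2(\Om)$. Therefore \emph{$\cD(\bA)$ is the image of $Y_1$
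under \eqref{change}}.

For $\y\in\cD(\bA)$ and $\chi\in H^1(\Rp)$ we have Green's formula
\begin{equation}\label{green}
(\Delta\phi-U\psi_x,\chi)=U(\psi,\chi_x)-(\nabla\phi,\nabla\chi)-\lb\ga[\phi_z],\ga[\chi]\rb .
\end{equation}
For $\chi\in C_0^\infty(\overline{\Rp})$ this is integration by parts with $\phi_z\in W$,
and the general case follows by density.

\subsection{Cauchy Problem}
With $\cF(\y)=(0,0;0,-f(u))$, problem \eqref{model} takes the form
\begin{equation}\label{cauchy}
\y_t=\bA\y+\cF(\y),\qquad \y(0)=\y_0 .
\end{equation}
We use the following standard facts. Part (i) is the Lumer-Phillips theorem
\cite[Section 1.4]{pazy}. Part (ii) is in \cite[Section 4.3]{CH}, applied to $A-\omega$ and
$F+\omega$.

\begin{theorem}\label{th:standard}
Let $A$ be a linear operator in a real Hilbert space $H$. Suppose that
$(Aq,q)_H\le\omega\|q\|_H^2$ on $\cD(A)$ and that $\la-A$ is onto for every $\la>\omega$.
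\begin{enumerate}
\item[(i)] $\cD(A)$ is dense, and $A$ generates a $C_0$-semigroup with
$\|e^{tA}\|\le e^{\omega t}$.
\item[(ii)] Let $F:H\to H$ be Lipschitz on bounded sets and $q_0\in\cD(A)$. Then
$q_t=Aq+F(q)$, $q(0)=q_0$, has a solution
$q\in C^1([0,t_*);H)\cap C([0,t_*);\cD(A))$, where either $t_*=\infty$ or
$\|q(t)\|_H\to\infty$ as $t\uparrow t_*$.
\end{enumerate}
\end{theorem}
We call the solutions in (ii) \emph{classical}.

\section{Proof of Main Results}

\subsection{Linear Generation}
We verify the two hypotheses of Theorem~\ref{th:standard} for $\bA$ in $(Y,\|\cdot\|_*)$.

\subsubsection{Dissipativity}
\begin{proposition}\label{pr:diss}
There is a constant $\omega=C_\Om(1+U^2)$ such that
\begin{equation}\label{diss}
(\bA\y,\y)_*+\tfrac14\|\ga[w]\|_{-1/2}^2\le\omega\|\y\|_*^2
\qquad\text{for all }\y\in\cD(\bA).
\end{equation}
\end{proposition}

\begin{proof}
Write $\bA\y=(a,b;v,d)$, and denote $z$-derivatives by primes. The Fourier transform in
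$(x,y)$ maps $W$ onto $L_2(\R^2,k^{-2}d\xi;H^1(\R_+))$ and commutes with evaluation at $z=0$.
By \eqref{traces}, for almost every $\xi$ the functions $\hat\phi,\hat\phi',\hat\psi$
belong to $H^1(\R_+)$. We may therefore integrate by parts in $z$ with $\xi$ fixed. We have
\[
\hat a=\hat\psi-iU\xi_1\hat\phi,\qquad
\hat b=\hat\phi''-|\xi|^2\hat\phi-iU\xi_1\hat\psi,\qquad
\hat b+\hat a'=\hat w'-|\xi|^2\hat\phi-iU\xi_1\hat w .
\]
The terms containing $iU\xi_1$ disappear when we take real parts in the following two
integrals:
\begin{align}
\re\int_0^\infty\Big(k^2\hat a\,\overline{\hat\phi}+\hat a'\,\overline{\hat\phi'}
+\hat b\,\overline{\hat\psi}\Big)dz
&=\re\int_0^\infty\hat\psi\,\overline{\hat\phi}\,dz
-\re\Big(\hat\psi(0)\,\overline{\hat\phi'(0)}\Big),\label{ode1}\\
\re\int_0^\infty(\hat b+\hat a')\,\overline{\hat w}\,dz
&=-\tfrac12|\hat w(0)|^2-|\xi|^2\re\int_0^\infty\hat\phi\,\overline{\hat w}\,dz.\label{ode2}
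\end{align}

Integrate \eqref{ode1} in $\xi$; every term is integrable by \eqref{traces}. Add the plate
contribution $\lb\Delta v,\Delta u\rb+\lb d,v\rb=\lb\ga[\psi],v\rb$, which is valid because
$v\in H^2_0(\Om)$. Since $\ga[\phi_z]=v+Uu_x$, the result is
\begin{equation}\label{id1}
(\bA\y,\y)_Y=(\psi,\phi)-U\lb\ga[\psi],u_x\rb .
\end{equation}
Next multiply \eqref{ode2} by $k^{-1}$ and integrate in $\xi$. As $|\xi|^2/k\le|\xi|$, we get
\begin{equation}\label{id2}
(\bA\y,\y)_*-(\bA\y,\y)_Y\le-\tfrac12\|\ga[w]\|_{-1/2}^2+\|\nabla\phi\|\,\|w\| .
\end{equation}
Finally, $\ga[\psi]=\ga[w]-(v+Uu_x)$, so Young's inequality gives
\begin{equation}\label{id3}
-U\lb\ga[\psi],u_x\rb\le\tfrac14\|\ga[w]\|_{-1/2}^2+U^2\|u_x\|_{1/2}^2+U\lb v+Uu_x,u_x\rb .
\end{equation}
Adding \eqref{id1}--\eqref{id3} and using $\|u_x\|_{1/2}\le C_\Om\|\Delta u\|$ proves
\eqref{diss}.
\end{proof}

\subsubsection{Maximality}
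Put $D_\la=\la+U\pd_x$. We first solve the flow equation by itself.

\begin{lemma}\label{le:flow}
For $\la>0$ there is a bounded linear map $G:L_2(\Rp)\times H^1(\R^2)\to H^1(\Rp)$ such
that $\phi=G(g,h)$ satisfies $D_\la^2\phi-\Delta\phi=g$ and $\ga[\phi_z]=h$.
\end{lemma}

\begin{proof}
The function with Fourier transform $ze^{-kz}\hat h$ has $H^2(\Rp)$ norm at most $C\|h\|_1$,
and its $z$-derivative has trace $h$. Subtracting it, we may assume that $h=0$. Extend $g$
evenly to $\R^3$. The symbol of $D_\la^2-\Delta$ on $\R^3$ is
\[
p(\zeta)=\big(\la+i(U\zeta_1+|\zeta|)\big)\big(\la+i(U\zeta_1-|\zeta|)\big).
\]
Both factors have real part $\la$, and at least one has imaginary part of modulus at least
$|\zeta|$. Hence $|p(\zeta)|\ge\la(\la^2+|\zeta|^2)^{1/2}$. Division by $p$ gives a real
solution $\phi\in H^1(\R^3)$, even in $z$, with norm at most $C_\la\|g\|$. By the equation,
$\phi_z\in H^1(\R;H^{-1}(\R^2))$. Being continuous and odd in $z$, it vanishes at $z=0$.
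\end{proof}

\begin{proposition}\label{pr:max}
For every $\la>\omega$ the operator $\la-\bA$ maps $\cD(\bA)$ onto $Y$.
\end{proposition}

\begin{proof}
Fix $(a,b;c,d)\in Y$. For $u\in H^2_0(\Om)$ define
\begin{equation}\label{ansatz}
v=\la u-c,\qquad \phi=G(b+D_\la a,\ D_\la u-c),\qquad \psi=D_\la\phi-a .
\end{equation}
Then $\y=(\phi,\psi;u,v)$ lies in $Y$ and satisfies $\ga[\phi_z]=v+Uu_x$, together with the
first three equations of the system $(\la-\bA)\y=(a,b;c,d)$. The fourth equation reads
\begin{equation}\label{reduced}
(\la^2+\Delta^2-K)u=d+\la c-\ga[a]+D_\la\ga[G(b+D_\la a,-c)]\quad\text{in }H^{-2}(\Om),
\end{equation}
where $Ku=D_\la\ga[G(0,D_\la u)]$. If it holds, then $\bA\y=\la\y-(a,b;c,d)\in Y$, so
$\y\in\cD(\bA)$. It remains to solve \eqref{reduced}.

The operator $\la^2+\Delta^2:H^2_0(\Om)\to H^{-2}(\Om)$ is an isomorphism. The operator $K$
is bounded from $H^2_0(\Om)$ into $H^{-1}(\Om)$, hence compact into $H^{-2}(\Om)$. If
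$(\la^2+\Delta^2-K)u=0$, then \eqref{ansatz} with zero data gives $\y\in\cD(\bA)$ with
$\bA\y=\la\y$. By \eqref{diss}, $\y=0$, and so $u=0$. The Fredholm alternative now shows that
\eqref{reduced} is solvable.
\end{proof}

By Theorem~\ref{th:standard}(i) and \eqref{equiv}, the domain $\cD(\bA)$ is dense, and $\bA$
generates a $C_0$-semigroup with $\|e^{t\bA}\|_{Y\to Y}\le\sqrt3\,e^{\omega t}$.

\subsection{Nonlinear Semigroup}
We treat the linear and nonlinear problems together, under the following hypothesis.
\begin{enumerate}
\item[(F)] The map $f:H^2_0(\Om)\to L_2(\Om)$ is Lipschitz on bounded sets, and $f=\Pi'+f_1$.
Here $\Pi\ge0$ is a $C^1$ functional on $H^2_0(\Om)$, bounded on bounded sets, and
$\|f_1(u)\|\le C(1+\|\Delta u\|)$.
\end{enumerate}

\begin{theorem}\label{th:F}
The conclusions of Theorem~\ref{th:nonlin} hold for every $f$ satisfying {\rm(F)}.
\end{theorem}

\begin{proof}
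{\it Step 1: Global classical solutions.} For $\y_0\in\cD(\bA)$, let $\y$ be the classical
solution of \eqref{cauchy} given by Theorem~\ref{th:standard}(ii). Put
$\cV=\frac12\|\y\|_*^2+\Pi(u)$. The flow components of $\cF(\y)$ vanish, so
$(\cF(\y),\y)_*=-\lb f(u),v\rb$. Also, $u$ is $C^1$ in $H^2_0(\Om)$ with $u_t=v$. By
\eqref{diss},
\[
\frac{d\cV}{dt}=(\bA\y,\y)_*-\lb f_1(u),v\rb\le C(1+\cV).
\]
Gronwall's inequality shows that the solution is global, and that
\begin{equation}\label{apriori}
\max_{[0,T]}\|\y(t)\|_*\le M(R,T)\qquad\text{whenever }\|\y_0\|_*\le R .
\end{equation}

{\it Step 2: Classical solutions are strong.} We have $\phi_t=\psi-U\phi_x$ and $u_t=v$, so
$\phi_{tt}=\psi_t-U\phi_{xt}$ and $(\phi_t,\phi_{tt};u_t,u_{tt})\in C([0,T];Y)$. Moreover,
$(\phi,\phi_t;u,u_t)\in Y_1$ for all $t$, and \eqref{cauchy} is \eqref{model}.

It remains to check that $u(t)\in H^{7/2}(\Om)$. Restricting a distribution to $\Om$ and
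solving the clamped biharmonic problem maps $H^{-2}(\R^2)$ into $H^2(\Om)$, and $L_2(\R^2)$
into $H^4(\Om)$ \cite{LM}. By interpolation it maps $H^{-1/2}(\R^2)$ into $H^{7/2}(\Om)$. This
applies to $\Delta^2u=\ga[\psi]-u_{tt}-f(u)$ because of \eqref{traces}.

{\it Step 3: Stability.} For any strong solution, $\y=(\phi,D\phi;u,u_t)$ is continuous on
$[0,T]$ and locally absolutely continuous on $(0,T)$, with values in $Y$. For almost every $t$
it belongs to $\cD(\bA)$ and satisfies \eqref{cauchy}. Let $\y^1,\y^2$ be two strong solutions
with $\|\y^j(t)\|_*\le M$, and let $L_M$ be the Lipschitz constant of $\cF$ on this ball. By
\eqref{diss},
\[
\tfrac12\tfrac{d}{dt}\|\y^1-\y^2\|_*^2\le(\omega+L_M)\|\y^1-\y^2\|_*^2\quad\text{a.e.}
\]
Integrating from $\varepsilon$ to $t$ and letting $\varepsilon\to0$, we obtain
\begin{equation}\label{stab}
\|\y^1(t)-\y^2(t)\|_*\le e^{(\omega+L_M)t}\,\|\y^1(0)-\y^2(0)\|_* .
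\end{equation}

{\it Step 4: Generalized solutions.} Given $\y_0\in Y$, choose $\y_0^n\in\cD(\bA)$ converging to
$\y_0$. By \eqref{apriori} and \eqref{stab}, the corresponding classical solutions converge in
$C([0,T];Y)$. The relations $\phi_t=\psi-U\phi_x$ and $u_t=v$ persist in the limit, which is
therefore a generalized solution.

Estimate \eqref{stab} passes to limits of strong solutions, so generalized solutions are unique.
Put $S_t\y_0=\y(t)$. Uniqueness gives $S_{t+s}=S_tS_s$. By \eqref{apriori} and \eqref{stab}, $S_t$
is Lipschitz on bounded sets, uniformly for $t\in[0,T]$. As trajectories are continuous,
$(t,\y_0)\mapsto S_t\y_0$ is continuous. Data in $Y_1$ correspond to $\y_0\in\cD(\bA)$, and so give
strong solutions by Step 2.

{\it Step 5: Weak solutions.} For a classical solution, test $\psi_t=\Delta\phi-U\psi_x$ with
$\chi$, use \eqref{green}, and integrate by parts in $t$. This gives \eqref{weak1}. Testing
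\[
\pd_t(u_t-\ga[\phi])+\Delta^2u+f(u)=U\pd_x\ga[\phi]
\]
with $\eta$ gives \eqref{weak2} in the same way. Every term in these identities is continuous
under convergence in $C([0,T];Y)$, so they hold for generalized solutions.
\end{proof}

For $f=0$, hypothesis (F) is trivial and the construction gives $S_t=e^{t\bA}$. This proves
Theorem~\ref{th:lin}.

\subsection{Verification of the Hypotheses and Completion of the Proof}
It remains to check (F) for the three forces in Assumption~\ref{as}.

\smallskip
{\it Kirchhoff model.} The Lipschitz property follows from
$H^2_0(\Om)\subset C(\overline\Om)$. For large $|s|$ the function $f(s)+\la_1s$ has the sign of
$s$, so it has a primitive $P\ge0$. Take $\Pi(u)=\int_\Om P(u)$ and $f_1(u)=-\la_1u$.

\smallskip
{\it Von Karman model.} Let $\Delta^{-2}$ be the inverse of the clamped biharmonic operator. As in
\cite{CLW}, we use the estimate of Favini, Horn, Lasiecka and Tataru (\cite{FHLT}; see also
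\cite[Section 1.4]{CL}):
\begin{equation}\label{airy}
\|\Delta^{-2}[u,\eta]\|_{W^{2,\infty}(\Om)}\le C\|u\|_{H^2(\Om)}\|\eta\|_{H^2(\Om)},
\qquad u,\eta\in H^2_0(\Om).
\end{equation}
It shows that $[u,V(u)]$ is the diagonal of a bounded trilinear map from $H^2_0(\Om)^3$ into
$L_2(\Om)$, and so is Lipschitz on bounded sets. The form $\lb[u,\eta],\theta\rb$ is symmetric on
$H^2_0(\Om)^3$, by integration by parts and density. Hence $\Pi(u)=\frac14\|\Delta V(u)\|^2$ satisfies
\[
\lb\Pi'(u),\eta\rb=-\lb[u,\eta],V(u)\rb=-\lb[u,V(u)],\eta\rb .
\]
The remainder $f_1(u)=-[u,F_0]$ is linear and bounded, because
$F_0\in H^4(\Om)\subset W^{2,\infty}(\Om)$.

\smallskip
{\it Berger model.} The force is a continuous cubic polynomial from $H^2_0(\Om)$ into $L_2(\Om)$.
Take $\Pi(u)=\frac\kappa4\|\nabla u\|^4$ and $f_1(u)=\Gamma\Delta u$.

\smallskip
Theorem~\ref{th:nonlin} now follows from Theorem~\ref{th:F}. \qed

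\medskip
We close with two consequences, neither of which was needed above.

\begin{remark}[Trace regularity]
If the boundary term in \eqref{diss} is kept in Steps 1 and 3, we find that
$\y_0\mapsto\ga[\psi]=\ga[w]-Du$ is Lipschitz on $Y$-bounded subsets of $\cD(\bA)$, with values in
$L_2(0,T;H^{-1/2}(\R^2))$. It therefore extends to all of $Y$. For the coupled system, the hidden
regularity on which \cite{CLW} is based is thus a consequence of the energy inequality.
\end{remark}

\begin{remark}[Uniqueness of weak solutions]
Let $\y=\y^1-\y^2$ be the difference of two weak solutions with the same data. Put
$\mathbf g=\cF(\y^1)-\cF(\y^2)=(0,0;0,g)$, and let a tilde denote integration from $0$ to $t$. Then
$\tilde\psi-U\tilde\phi_x=\phi$ and $\tilde v=u$. Test functions with separated variables in
\eqref{weak1} and \eqref{weak2} give, for almost every $t$ and all $\chi\in H^1(\Rp)$,
$\eta\in H^2_0(\Om)$,
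\begin{align*}
(\psi,\chi)&=U(\tilde\psi,\chi_x)-(\nabla\tilde\phi,\nabla\chi)
-\lb\tilde v+U\tilde u_x,\ga[\chi]\rb,\\
\lb v,\eta\rb&=-\lb\Delta\tilde u,\Delta\eta\rb
+\lb\ga[\phi]+U\pd_x\ga[\tilde\phi]+\tilde g,\eta\rb .
\end{align*}
Integration by parts, as in \eqref{green}, shows that $\tilde\y(t)\in\cD(\bA)$ and
$\tilde\y_t=\bA\tilde\y+\tilde{\mathbf g}$. Hence
$\tilde\y(t)=\int_0^te^{s\bA}\tilde{\mathbf g}(t-s)\,ds$. Differentiating gives
$\y(t)=\int_0^te^{s\bA}\mathbf g(t-s)\,ds$. Since $\|\mathbf g\|_Y\le C\|\y\|_Y$, Gronwall's inequality
yields $\y=0$.
\end{remark}

\end{document}
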